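# The Node of the Strange Quark Asymmetry in Statistical Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the strange asymmetry $s(x)-\bar s(x)$ keeps exactly one zero at all higher scales under LO and NLO evolution, provided the input obeys one shape condition below its node. The zero moves monotonically to small $x$. The condition holds for a large family of Fermi-Dirac inputs, for two statistical fits of the asymmetry and for the MSTW form. Without it, evolution can create any number of nodes. At NNLO the three-loop valence source forces a second node under explicit conditions.

## 1 Introduction

A nucleon has no net strangeness, so a non-vanishing difference $s^-=s-\bar s$ must change sign. Kaon-hyperon fluctuations provide a mechanism for such a difference [1, 2]. Buccella, Pisanti and Rosa [3] studied it in a Next to Leading Order (NLO) fit with statistical distributions and concluded that $s$ is broader than $\bar s$. Their evidence was the inequality of the second moments, $0.0421>0.0395$, at $Q_0^2=3\ \mathrm{GeV}^2$.

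The statistical approach has since been refined [4, 5], and the fit of Ref. [4] gave the opposite sign. Modern global analyses [6] favour a positive asymmetry at intermediate $x$, although its size is still debated [7]. Several fits impose a single crossing at the input scale [8, 9]. That assumption is what turns the sign of a moment into the sign of $s^-$ at given $x$, as noted in Ref. [10].

Data are taken at other scales, where a single crossing has been seen in numerical solutions, for instance at $Q^2=4,20,100\ \mathrm{GeV}^2$ in Ref. [4]. On the theoretical side, the kinetic reading of the evolution equations has been used to study positivity and convexity [11, 12]. These properties do not control the number of zeros of a difference, and we know of no earlier result that does.

Here we obtain one. At NLO and for every $Q^2>Q_0^2$, we show that

$$s>\bar s\quad\text{for } x>x_0(Q^2),\qquad s<\bar s\quad\text{for } x<x_0(Q^2),$$

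with $x_0(Q^2)$ strictly decreasing. This replaces the inequality between two moments in Ref. [3] by a pointwise statement, valid at all higher scales and independent of the fitted values of the parameters. No new fit is made, and the sign of the input remains a matter for the data.

The method comes from the theory of unimodal distributions. The shape of the Green function in Section 3 follows from results of Wolfe [13] and Yamazato [14]. The convolution argument in Section 4 is Yamazato's extension of a theorem of Ibragimov [15]. We prove both in the strict form that we need. The new ingredients are the inequality that places the two-loop QCD kernel within this theory, the analysis of the inputs, and the consequences for $s^-$.

Section 2 gives the condition on the input and verifies it. Section 3 treats the evolution. Section 4 contains the results and their limits.

## 2 Parton Parametrizations

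We call an input $s^-(x,Q_0^2)$ *admissible* if:

1. it is continuous and integrable on $0<x<1$, with vanishing integral;
2. it is positive for $x>x_0$ and negative for $x<x_0$;
3. the ratio $x|s^-(x)|\big/\int_0^x|s^-(x')|\,dx'$ does not increase with $x$ for $x<x_0$.

Inputs of the opposite sign are included by exchanging $s$ and $\bar s$. Nothing beyond continuity and the sign is required above $x_0$.

We use the variable $u=\ln(1/x)$, with $u_0=\ln(1/x_0)$, and set

$$f(u)=x\,s^-(x,Q_0^2),\qquad D(u)=\int_0^u f(u')\,du',\qquad H(u)=-\frac{f(u)}{D(u)} .\tag{1}$$

Both $f$ and $D$ vanish for $u<0$, and $D>0$ for $u>0$. The function $H=-(\ln D)'$ is negative for $u<u_0$. Condition 3 says that it is non-decreasing for $u>u_0$.

For $u>u_0$ we have $1/H(u)=\int_0^\infty dv\,f(u+v)/f(u)$. It is therefore sufficient that

$$\ln\big(x|s^-|\big)\ \text{ be concave in }\ln x\text{ for }x<x_0 .\tag{2}$$

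We verify this in three cases, always with zero net strangeness imposed. A dot denotes $d/d\ln x$. We write $\xi=x/\bar x$, where $\bar x$ is the *temperature*, and $\sigma(\xi)=1/(1+e^{-\xi})$.

**Input 1: Fermi-Dirac functions.** The diffractive term is common to $s$ and $\bar s$ and cancels in $s^-$. For the *gas* components we take

$$s_{gas}=\frac{A\,x^{\alpha}(1-x)^{\beta}}{e^{(x-X)/\bar x}+1},\qquad 
\bar s_{gas}=\frac{\bar A\,x^{\bar\alpha}(1-x)^{\bar\beta}}{e^{(x-\bar X)/\bar x}+1},\tag{3}$$

with $\alpha\ge\bar\alpha>-1$, $\bar\beta\ge\beta\ge0$ and $X\ge\bar X$. At least one of the three pairs of parameters must be unequal.

Put $\rho=s_{gas}/\bar s_{gas}$, $y=x/(1-x)$, $q=\sigma(\xi-X/\bar x)$ and $\bar q=\sigma(\xi-\bar X/\bar x)\ge q$. Then

$$\dot\rho/\rho=\alpha-\bar\alpha+(\bar\beta-\beta)\,y+\xi(\bar q-q)>0,$$

so there is exactly one node. Below it we have $|s^-|=\bar s_{gas}(1-\rho)$. With $r=\rho/(1-\rho)$, $Z=\xi\bar q$ and $Y=\xi(\bar q-q)r$,

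$$-\frac{d\ln(x|s^-|)}{d\ln x}=-1-\bar\alpha+\bar\beta y+\big[\alpha-\bar\alpha+(\bar\beta-\beta)y\big]r+Z+Y .\tag{4}$$

Both $y$ and $r$ increase with $x$, so only the last two terms need attention. We have $\dot Z\ge Z$. Using $\dot r=r(1+r)\dot\rho/\rho$ and $1-2q\ge-\bar q$, we also have

$$\dot Y\ge Y\big[1+\xi(1-q-\bar q)+\xi(\bar q-q)+Y\big]\ge Y(1-Z+Y).$$

The sum $Z+Y(1-Z)+Y^2$ is non-negative for all $Y\ge0$ when $Z\le3+2\sqrt2$. Hence Eq. (2) holds whenever $x_0\le5.8\,\bar x$. If $X=\bar X$, then $Y=0$ and no restriction is needed.

The parametrization of Ref. [3] is the Boltzmann limit $q=\bar q=1$ with $\alpha=\bar\alpha$. It is thus admissible for all values of its parameters with $\bar\beta>\beta\ge0$. For Fit 1 of that paper,

$$s^-=x^{-0.275}e^{-4x}\big[0.405\,(1-x)^{2.76}-0.489\,(1-x)^{4.84}\big],\qquad x_0\simeq0.087 .\tag{5}$$

**Input 2: the MSTW form** [9]. Here

$$xs^-=A_-\,x^{\delta_-}(1-x)^{\eta_-}(1-x/x_0),\qquad\delta_->0,\quad\eta_-\ge0 .$$

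For $x<x_0$ the logarithm of each $x$-dependent factor is concave in $\ln x$, so Eq. (2) holds.

**Input 3: the helicity-dependent fit of Ref. [4].** Its gas components are $xs_{gas}=x^{b_s}n(\xi)$ and $x\bar s_{gas}=x^{2b_s}\bar n(\xi)$, where

$$n=\sum_{h=1,2}\frac{c_h}{e^{\xi-a_h}+1},\qquad \bar n=\sum_{h=1,2}\frac{\bar c_h}{e^{\xi+a_h}+1}.$$

The fitted values are $b_s=2.053$, $a_1=0.818$ and $a_2=2.048$, with $c_h,\bar c_h>0$.

Let $J=-n'/n$ and $\bar J=-\bar n'/\bar n$. Then $J=\langle\sigma_h\rangle$, where $\sigma_h=\sigma(\xi-a_h)$ and the average is weighted by the two terms of $n$. Differentiation gives $J'=\langle\sigma_h'\rangle-\mathrm{Var}\,\sigma_h$. Since

$$(\sigma_1-\sigma_2)^2=4\sinh^2\!\Big(\frac{a_2-a_1}{2}\Big)\,\sigma_1'\sigma_2'$$

and $\sigma'\le1/4$, the variance is at most $0.43\langle\sigma_h'\rangle^2\le0.11\langle\sigma'_h\rangle$. Thus $J'\ge0.89\langle\sigma_h'\rangle>0$, and $\ln(xs_{gas})$ is concave in $\ln x$. The same formula applied to $\bar n$ gives $\bar J'\le\sigma'(\xi+a_1)$.

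Now take $\rho=\bar s_{gas}/s_{gas}$ and $G=\xi(\bar J-J)\le\xi/(1+e^{\xi-a_2})\le1.025$. Then

$$\dot\rho/\rho=b_s-G>0,\qquad \ddot\rho/\rho=(b_s-G)^2-G-\xi^2(\bar J'-J').$$

The first relation gives a single node. The second expression is positive in both of the following ranges.

- For $\xi\le1$ we have $G\le0.75$ and $\xi^2\bar J'\le1/4$.
- For $\xi\ge1$ we have $\bar J'\le0.64\,\sigma'(\xi+0.05)\le J'$, and $(b_s-G)^2>1.05>G$.

So $1-\rho$ is concave in $\ln x$, and $x|s^-|=xs_{gas}(1-\rho)$ obeys Eq. (2). This input is admissible with $s$ and $\bar s$ exchanged.

## 3 Description of the Kernel and Parton Evolution

We work in the $\overline{MS}$ scheme, with equal renormalization and factorization scales, and solve the evolution equation exactly with the truncated kernel. We assume

$$3\le n_f\le6,\qquad \alpha_s\le0.6\tag{6}$$

along the evolution. Flavour thresholds are allowed, since $s^-$ is continuous across them at this order.

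Through NLO, $s^-$ evolves by itself with the kernel $P^-$, whose first moment vanishes. With $t=\ln Q^2$, $z=e^{-v}$ and $F(u)=xs^-(x,Q^2)$,

$$\frac{\partial F(u)}{\partial t}=\int_0^\infty dv\;zP^-(z,t)\,\big[F(u-v)-F(u)\big].$$

The solution is the convolution $F=K*f$, where

$$\hat K(\omega)\equiv\int_0^\infty e^{-\omega u}K(u)\,du=\exp\Big[-\int_0^\infty\frac{dv}{v}\,(1-e^{-\omega v})\,k(v)\Big],\qquad
k(v)=\int_{t_0}^{t}dt'\;v\,zP^-(z,t').\tag{7}$$

### The splitting function

We show first that $k$ is positive and $k'<0$.

For $z<1$, the two-loop result [16], as given in Eqs. (4.6) and (4.7) of Ref. [17], can be written with $C_F=4/3$ and $C_A=3$ as

$$P^-=\epsilon\,C_F\,\frac{1+z^2}{1-z}\,\big[1+\epsilon R(v)\big],\qquad \epsilon=\frac{\alpha_s}{2\pi},$$

$$R=\kappa-bv+\tfrac32v^2-\tfrac23v^2T-\tfrac83v\ell+\big(c-\tfrac43v\big)g+\tfrac13S\tanh\tfrac v2 .\tag{8}$$

The functions and constants are

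$$T=\tanh v,\qquad g=1-\frac1{\cosh v},\qquad \ell=-\ln(1-z),\qquad S=\int_0^v v'\tanh\frac{v'}2\,dv',$$

$$\kappa=\frac{67}6-\frac{\pi^2}2-\frac{5n_f}9,\qquad b=\frac72-\frac{n_f}3,\qquad c=14-\frac{2n_f}3 .$$

In the notation of Ref. [17], $S=H_{0,0}-2H_{-1,0}-\zeta_2$.

With $w=e^{-v/3}$, the integrand of $k$ factorizes as

$$v\,zP^-=\epsilon\,C_F\cdot\frac{v}{2\sinh(v/6)}\cdot\frac{w^{1/2}(1+w^6)}{1+w+w^2}\cdot e^{-2v/3}(1+\epsilon R).\tag{9}$$

The first $v$-dependent factor is decreasing. The derivative of the second with respect to $w$ has the sign of

$$1-w-3w^2+13w^6+11w^7+9w^8 .$$

For $w\le0.4$ the first three terms already give a positive sum. For $w\ge0.4$ the polynomial is convex and lies above its tangent at $w=1/2$, namely $0.074+0.203\,(w-\frac12)$, which is positive there. So the second factor also decreases with $v$. This settles the Leading Order (LO) case, where $R$ is absent.

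The derivative of the last factor is $e^{-2v/3}(\epsilon LR-\frac23)$, where $L=d/dv-\frac23$. We bound $LR$ term by term, using $g\le T$ and $S\le v^2/2\le2\sinh^2(v/2)$:

$$\begin{aligned}
L\big[\kappa-bv+\tfrac32v^2\big]&=-b-\tfrac23\kappa+\big(3+\tfrac23b\big)v-v^2,\\
L\big[-\tfrac23v^2T-\tfrac43vg\big]&\le\tfrac49\,T\,v(v-1),\\
L\big[\tfrac13S\tanh\tfrac v2\big]&\le\tfrac13(v+1),\\
L[g]&=\frac{T+2/3}{\cosh v}-\frac23\equiv\Psi,\\
L[-v\ell]&=\frac{v}{e^v-1}+\big(\tfrac23v-1\big)\ell\equiv W .
\end{aligned}$$

Adding these,

$$LR\le C_0+\Phi+c\,\Psi+\tfrac83W,\tag{10}$$

$$C_0=\tfrac13-b-\tfrac23\kappa,\qquad \Phi=\big(\tfrac{10}3+\tfrac23b\big)v-v^2+\tfrac49\,v\max(v-1,0).$$

Each term is elementary.

- $\Phi$ is piecewise quadratic.
- $\Psi$ has a single maximum, at $2T^2+\frac23T=1$, that is at $v\simeq0.63$.
- For $v\le3/2$ we have $W\le v/(e^v-1)$. For $v\ge3/2$ we have $W\le(\frac53v-1)/(e^v-1)$, which decreases from the value $0.431$.

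Since $R$ is linear in $n_f$, it is enough to consider $n_f=3$, where $C_0\le-5.21$ and $c=12$, and $n_f=6$, where $C_0\le-3.09$ and $c=10$. The resulting bounds are in Table 1.

| range | $\Phi$, $n_f=3$ | $\Phi$, $n_f=6$ | $\Psi$ | $\frac83W$ | $LR$, $n_f=3$ | $LR$, $n_f=6$ |
|---|---|---|---|---|---|---|
| $0<v\le1$ | 4.00 | 3.34 | 0.35 | 2.67 | 5.66 | 6.42 |
| $1\le v\le2$ | 6.89 | 5.56 | 0.26 | 1.56 | 6.36 | 6.63 |
| $v\ge2$ | 9.34 | 6.81 | −0.23 | 1.56 | 2.93 | 2.98 |

*Table 1: Upper bounds on the terms of Eq. (10) and on $LR$.*

Thus $LR<6.7$ everywhere, and $\epsilon LR<2/3$ under Eq. (6). The last factor in Eq. (9) is therefore strictly decreasing. It tends to zero at large $v$, so it is also positive. Integrating over $t$ gives

$$k>0,\qquad k'<0,\qquad \lambda\equiv k(0^+)=2C_F\int_{t_0}^t dt'\,\epsilon\,(1+\epsilon\kappa).\tag{11}$$

In probabilistic language, $K$ is a self-decomposable law.

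### The Green function

Eq. (11) fixes the shape of $K$ [13, 14]:

> $K$ is a positive, continuously differentiable probability density on $u>0$. There is an $m\ge0$ such that $K'<0$ for $u>m$. If $\lambda\le1$, then $m=0$. If $\lambda>1$, then $m>0$, $K(0^+)=0$, and $\phi=K'/K$ decreases strictly on $(0,m]$ from $+\infty$ to $0$.

To prove this, note that Eq. (7) with $k>0$ is the transform of a Poisson sum of positive steps, and hence of a probability measure. At large $\omega$, $\hat K$ lies between two multiples of $\omega^{-\lambda}$. So there is no atom at $u=0$, and every interval $(0,\delta)$ has positive weight.

Differentiating Eq. (7) in $\omega$ gives $uK=k*K$, so $K$ has a positive continuous density. Setting $\nu=-k'>0$ and differentiating in $u$, we get

$$u\,\phi(u)=\lambda-1-\Omega(u),\qquad \Omega(u)=\int_0^u dv\,\nu(v)\,\frac{K(u-v)}{K(u)}>0 .\tag{12}$$

For $\lambda\le1$ this already gives $K'<0$.

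Let $\lambda>1$ and $\mathcal K(u)=\int_0^uK$. From $uK=k*K$ we have $k(u)\mathcal K\le uK\le\lambda\mathcal K$. Near the origin $k\ge\lambda'$ for some $\lambda'>1$, so $\mathcal K/u^{\lambda'}$ increases there. It follows that $K(0^+)=0$ and that $K(u-v)\le\lambda K(u)$ for small $u$. Hence $\Omega\to0$ and $\phi\to+\infty$ as $u\to0$.

Let $m$ be the first zero of $\phi$, which exists because $K$ is integrable. Differentiation gives

$$\Omega'(u)=\int_0^u dv\,\nu(v)\,\frac{K(u-v)}{K(u)}\,\big[\phi(u-v)-\phi(u)\big].\tag{13}$$

Suppose that $\phi$ is not strictly decreasing on $(0,m]$. Then there is a point $u<m$ with $\phi'(u)=0$ and $\phi\ge\phi(u)$ on $(0,u)$. At this point $\Omega'\ge0$, so Eq. (12) gives $u\phi'=-\phi-\Omega'<0$, a contradiction.

Eq. (13) also gives $\Omega'(m)>0$, so $\phi<0$ just beyond $m$. Suppose that $\phi$ has a next zero $m_1$. Then, for every $v>0$,

$$\frac{K(m_1-v)}{K(m_1)}\ge\frac{K(m-v)}{K(m)} .$$

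Indeed, if $m_1-v\ge m$ the left side exceeds 1 and the right side does not. Otherwise the left side has the larger numerator and the smaller denominator. The inequality is strict for small $v$, so $\Omega(m_1)>\Omega(m)$. This is impossible, because both equal $\lambda-1$. The proof is complete.

## 4 Results and Conclusions

**Result 1.** *Let the input be admissible and let Eq. (6) hold. At LO and at NLO, for every $Q^2>Q_0^2$, $s^-(x,Q^2)$ has exactly one zero $x_0(Q^2)$ in $0<x<1$. It is positive above this zero and negative below it, and $x_0(Q^2)$ is strictly decreasing.*

The function $F=K*f$ is continuous and has zero integral. It is positive for $0<u\le u_0$, where only positive values of $f$ enter. We divide the remaining range in two.

For $u_0<u\le u_0+m$, a range that is present only if $m>0$, we write

$$\frac{F(u)}{K(u-u_0)}=\int_0^\infty du'\,f(u')\,\frac{K(u-u')}{K(u-u_0)} .\tag{14}$$

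Where the ratio under the integral is non-zero, its logarithmic derivative in $u$ is $\phi(u-u')-\phi(u-u_0)$. By the shape of $K$, this is negative for $u'<u_0$, where $f>0$, and positive for $u'>u_0$, where $f<0$. So the left side of Eq. (14) is strictly decreasing.

For $u\ge u_0+m$, an integration by parts gives

$$\frac{F(u)}{D(u-m)}=\int_0^\infty dv\,K'(v)\left[\frac{D(u-v)}{D(u-m)}-1\right].\tag{15}$$

There is no boundary term. If $m>0$, then $K(0^+)=0$. If $m=0$, the bracket is $O(v)$ and $vK(v)\to0$.

Where the ratio in the bracket is non-zero, its logarithmic derivative in $u$ is $H(u-m)-H(u-v)$. There are two cases.

- For $v<m$, where $K'>0$, this is non-positive by condition 3.
- For $v>m$, where $K'<0$, it is non-negative. It is strictly positive for $0<u-v<u_0$, since $H<0$ there.

So the left side of Eq. (15) is strictly decreasing too.

The two ranges meet at $u_0+m$. Hence, once $F$ has vanished, it is negative for all larger $u$. It must vanish, because its integral is zero. This proves that there is exactly one node.

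Finally, take $Q_2>Q_1$. The distribution at $Q_2$ is the convolution of the one at $Q_1$ with a positive Green function. It is therefore positive at $x_0(Q_1^2)$ and above, which gives $x_0(Q_2^2)<x_0(Q_1^2)$. The proof is complete.

Two consequences follow. First, for every strictly increasing weight $h$ for which the integral converges,

$$\int_0^1h(x)\,s^-(x,Q^2)\,dx=\int_0^1\big[h(x)-h(x_0(Q^2))\big]\,s^-(x,Q^2)\,dx>0 .\tag{16}$$

The inequality found in Ref. [3] is the case $h=x$, $Q^2=Q_0^2$.

Second, the node is the unique maximum of $K*D$. For a unimodal distribution, the mode and the mean differ by at most $\sqrt3$ standard deviations [18]. Let $\mu_1$ and $\mu_2$ be the mean and variance of the normalized $D$. Cumulants add under convolution, so

$$\left|\ln\frac1{x_0(Q^2)}-\mu_1-\int_0^\infty k\,dv\right|\le\sqrt3\left(\mu_2+\int_0^\infty v\,k\,dv\right)^{1/2}.\tag{17}$$

At LO the two integrals are $\tau C_F(\pi^2/3-5/4)$ and $\tau C_F(4\zeta_3-9/4)$, where $\tau=\int\epsilon\,dt$. The NLO corrections stay bounded as $Q^2\to\infty$. With $\beta_0=11-2n_f/3$, the node therefore obeys

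$$\lim_{Q^2\to\infty}\frac{\ln x_0(Q^2)}{\ln\alpha_s(Q^2)}=\frac{2C_F}{\beta_0}\left(\frac{\pi^2}3-\frac54\right)$$

for every admissible input.

**Result 2.** *Condition 3 cannot be dropped. At any scale with $0<\lambda<1$, there are inputs obeying conditions 1 and 2 that evolve into distributions with arbitrarily many nodes.*

At LO this range extends until $\alpha_s$ has fallen by a factor $e^{3\beta_0/16}$, which is about 4 for five flavours.

For $\lambda<1$ the function $K$ is decreasing, and $K(0^+)=\infty$ because $\hat K$ falls only as $\omega^{-\lambda}$. Choose $0<u_*<u_1<\dots<u_n$ and positive weights with $\sum_jp_j=1$. Then

$$f=\delta(u-u_*)-\sum_jp_j\,\delta(u-u_j)\quad\Longrightarrow\quad F=K(u-u_*)-\sum_jp_jK(u-u_j).$$

Fix one point in each of the intervals $(u_*,u_1),\dots,(u_{n-1},u_n)$. If $p_1,\dots,p_{n-1}$ are small enough, $F$ is positive at all these points. On the other hand, $F\to-\infty$ just above each $u_j$. There are thus at least $2n-1$ sign changes.

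Now replace the $\delta$ functions by narrow continuous peaks. Add a small zero-integral term, positive before and negative after a point between $u_*$ and $u_1$. The input then obeys conditions 1 and 2, and the signs of $F$ at finitely many points are unchanged.

**Result 3.** *Result 1 does not extend to NNLO. A second node is forced under the conditions of Eq. (21).*

At three loops the valence sum $V=\sum_q(q-\bar q)$ feeds $s^-$ [10, 17]. Let $M(N)$ and $V(N)$ be the Mellin moments of $s^-$ and of the input $V$. For fixed $n_f$ in the splitting functions, Eq. (16) of Ref. [10] reads

$$M(N,Q^2)=U^-(N)\left[M(N,Q_0^2)+\frac{e^{\,n_f\theta\gamma(N)}-1}{n_f}\,V(N)\right],\qquad \theta=\int_{t_0}^t dt'\Big(\frac{\alpha_s}{4\pi}\Big)^3 .\tag{18}$$

Here $U^-(N)>0$ is the evolution factor of $P^-$, and $n_f\gamma(N)$ is the moment of the three-loop function $P^{(2)s}_{ns}$.

We use the published parametrization of this function, Eq. (18) of Ref. [10], so the numbers below carry its small error. It gives

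$$\gamma(N)=\frac{320}{9N^5}+\frac{160}{9N^4}+\frac{13.784}{N^3}-\frac{178.04}{N^2}+B(N)-\sum_{j\ge1}\left[\frac{173.1}{j(N+j)^2}+\frac{92.36}{j(N+j)^3}\right].\tag{19}$$

The term $B(N)>0$ is the moment of

$$(1-x)\Big[151.49+44.51x-43.12x^2+4.82x^3-\Big(\frac{163.9}x+7.208x\Big)\ln(1-x)\Big].$$

The sum in Eq. (19) is less than $173.1\,\zeta_3+92.36\,\zeta_4<309$. Hence $\gamma>0$ for $0<N\le1/2$, and

$$\gamma(0.275)>2.3\times10^4,\qquad \gamma(2)=3.945-44.510+68.588-35.371\simeq-7.35 .\tag{20}$$

Suppose that at small $x$ the input has $s^-\simeq c_sx^{-N_0}$ and $V\simeq c_Vx^{-N_0}$, with $c_s\le0<c_V$ and $0<N_0\le1/2$. The conditions for a second node are

$$c_V\big(e^{\,n_f\theta\gamma(N_0)}-1\big)>n_f|c_s|,\qquad M(2,Q_0^2)>8\,\theta .\tag{21}$$

The first makes $M(N,Q^2)$ positive as $N$ approaches $N_0$ from above. The second makes $M(2,Q^2)$ positive, since $V(2)\le1$ by the momentum sum rule. Also $M(1,Q^2)=0$. If $s^-$ changed sign only once, the identity in Eq. (16) with $h=x^{N-1}$ would give opposite signs of $M$ for $N<1$ and $N>1$. So there are at least two nodes.

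As an illustration, we take the NLO Fit 1 of Ref. [3] as the input, with $n_f=3$. Its tabulated parameters give $N_0=0.275$, $c_s\simeq-0.084$, $c_V\simeq6.5$ and $M(2,Q_0^2)\simeq0.0026$.

- The first condition holds for $\theta>6\times10^{-7}$. This is reached by $Q^2=3.3\ \mathrm{GeV}^2$, since $\alpha_s>0.25$ up to that scale.
- The second holds at all scales, because $\alpha_s(Q_0^2)<0.35$ and $\beta_0\ge7$ give $\theta<6\times10^{-5}$.

For this input the momentum asymmetry stays positive at NNLO, but there are at least two nodes for all $Q^2\ge3.3\ \mathrm{GeV}^2$. We do not locate the extra node, which may lie at very small $x$, and we do not give an upper bound on the number of nodes at this order.

At small enough coupling, the failure is due to the valence source alone. The three-loop part of $P^-$ adds a term $\epsilon^2R_2$ to the bracket in Eq. (8). By the endpoint expansions of Ref. [17], $R_2$ behaves as $\text{const}+C\,v\ln v$ at small $v$ and as $C'v^4$ at large $v$, with $C,C'>0$. Thus $LR_2\to-\infty$ at both ends, and $LR_2$ is bounded above. The signs in Eq. (11) then persist below some value of $\alpha_s$, which we have not computed. In that range Result 1 applies to the first term of Eq. (18).

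In conclusion, for the statistical inputs considered here and for the MSTW form, the single crossing of $s$ and $\bar s$ is an exact property of NLO evolution at every higher scale. A determination of the sign of $s^-$ at one point then fixes it in a whole region. If the pattern is that of Ref. [3] and $s>\bar s$ at some $(x,Q^2)$, the same holds for all larger $x$ and $Q^2$. Conversely, a second crossing at any scale would exclude all admissible inputs at NLO, whatever the values of their parameters.
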